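\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={160mm,247mm},centering]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Rc}{\check{R}}
\newcommand{\Lc}{\check{L}}
\newcommand{\perm}{\mathcal{P}}
\newcommand{\Sp}{\mathrm{M}}
\newcommand{\SpF}{\mathrm{M}^{\mathrm{F}}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\hh}{\tfrac{\hbar}{2}}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\cf}[1]{\mathsf{#1}}
\newcommand{\BB}{\ket{\mathrm{BB}}}
\newcommand{\FF}{\ket{\mathrm{FF}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}

\title{Completeness of fusion\\ for the one-dimensional Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
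\maketitle

\begin{abstract}
We formulate fusion at arbitrary singular points of an R-matrix, including
nilpotent ones. For regular R-matrices each step preserves irreducibility.
For the R-matrix of the one-dimensional Hubbard model and of AdS/CFT worldsheet
scattering, we classify the finite-dimensional irreducible representations of the
RTT algebra, give an explicit fusion rule, and prove that recursive fusion
produces all of them.
\end{abstract}

\section{Introduction}

An integrable spin chain or scattering theory is governed by a solution of the
Yang--Baxter equation. The spins or particles that can be coupled to it are the
representations of its RTT algebra. Fusion \cite{Kar,KRS} builds such
representations from the R-matrix alone, using the points where it is not
invertible. For the Heisenberg XXX chain nothing is missed in this way. The
finite-dimensional irreducible representations are labelled by a polynomial, and
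each occurs in a product of spin-$\frac12$ representations \cite{Tar,Dri}.

Less is known for Shastry's R-matrix of the Hubbard model \cite{Sha}, which is
equivalent to the $\mathfrak{su}(2|2)$ S-matrix of AdS/CFT \cite{B05,B06,MM07}.
Its bound state R-matrices were first obtained from symmetry \cite{AF,ADT1}.
Beisert, de Leeuw and Nag \cite{BLN} then derived the two-particle case by a
fusion procedure. It requires the image and the kernel of the singular R-matrix to
intersect trivially, and one singular point of the Hubbard model violates this
condition. Their procedure has been extended to boundaries \cite{NP}; see
\cite{LFHP} for recent work on fusion in Temperley--Lieb models. It leaves open
whether the fused representations are irreducible, and which representations can
be reached.

The second question calls for a classification. One is available for the centrally
extended Lie superalgebra \cite{MM14}, and for super Yangians of general linear
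and orthosymplectic type, see \cite{Zha,HL} and references therein. The Yangian of
the Hubbard model has RTT \cite{BL} and Drinfeld \cite{ST,Mat} presentations, and
long representations were studied in \cite{ADT2}. We are not aware of a
classification of its representations.

In this paper we remove the condition of \cite{BLN} and answer both questions.
Theorem~\ref{thm:fusion} holds for any singularity and any number of constituents.
Its irreducibility statement adapts an argument of Kang, Kashiwara, Kim and Oh
\cite{KKKO}. Theorem~\ref{thm:class} classifies the finite-dimensional irreducible
representations of the Hubbard RTT algebra, and Theorem~\ref{thm:complete} states
that fusing in one fundamental particle at a time produces exactly these. The
last two theorems hold for every coupling at which the spectral curve is smooth.
We do not determine dimensions or characters.

Section~\ref{sec:fusion} sets up the procedure. Section~\ref{sec:further} develops
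highest weights and the fusion rule for general R-matrices.
Section~\ref{sec:xxx} illustrates them on the XXX chain, and
Section~\ref{sec:hub} treats the Hubbard model.

\section{Fusion}\label{sec:fusion}

Let $V=\CC^n$ have the basis $\ket{1},\dots,\ket{n}$, write
$\ket{ij}=\ket{i}\otimes\ket{j}$, and let $\perm$ be the permutation. Consider a
matrix $\Rc(z_1,z_2)=\perm R(z_1,z_2)\in\End(V\otimes V)$, meromorphic in two
points of a connected Riemann surface $\Sp$, with
\begin{align}
\Rc_{12}(z_2,z_3)\Rc_{23}(z_1,z_3)\Rc_{12}(z_1,z_2)
&=\Rc_{23}(z_1,z_2)\Rc_{12}(z_1,z_3)\Rc_{23}(z_2,z_3),\nonumber\\
\Rc(z_2,z_1)\Rc(z_1,z_2)&\sim1.\label{eq:ybe}
\end{align}
Here $\sim$ allows a non-zero scalar function. Statistics signs are contained in
$\Rc$, so all tensor products are ordinary ones. Fix a set $\SpF$ of points $w$ for
which $\Rc$ is holomorphic and invertible at $(z,w)$ and $(w,z)$ for generic $z$.
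We call $w\in\SpF$ \emph{regular} if $\Rc$ is holomorphic at $(w,w)$ and
$\Rc(w,w)=1$.

\subsection{Singularities}

A \emph{representation} is a finite-dimensional space $W$ with a meromorphic,
generically invertible operator $L(z)=\sum E_{ij}\otimes L_{ij}(z)$ on $V\otimes W$
such that
\begin{equation}\label{eq:rll}
\Rc(z_1,z_2)L_1(z_1)L_2(z_2)=L_1(z_2)L_2(z_1)\Rc(z_1,z_2).
\end{equation}
Subrepresentations and intertwiners refer to the entries $L_{ij}(z)$. The tensor
product $W\otimes W'$ carries $L^{W'}L^W$. The trivial representation has $L=1$,
and the fundamental representation $V(w)$ has $L(z)=R(z,w)$. We write $W\simeq W'$
if the two become isomorphic when $L$ is multiplied by a scalar function.

Let $\Lc(z):V\otimes W\to W\otimes V$ be $L(z)$ followed by the permutation.
Equation \eqref{eq:rll} says that $\Lc(z)$ intertwines $V(z)\otimes W$ with
$W\otimes V(z)$. For any $w\in\SpF$, expand in a local coordinate $\epsilon$
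centred at $w$:
\begin{equation}\label{eq:lead}
\Lc=\epsilon^{a}\bigl(r+O(\epsilon)\bigr),\qquad
\Lc^{-1}=\epsilon^{b}\bigl(r'+O(\epsilon)\bigr),\qquad r,r'\neq0.
\end{equation}
The leading order of \eqref{eq:rll} as $z_2\to w$ shows that $r$ and $r'$ are
intertwiners. They are invertible if $a+b=0$. Otherwise $w$ is a singular point
for $W$.

\subsection{Procedure}

We define the two fused representations by
\begin{equation}
w*W:=\im r\subset W\otimes V(w),\qquad W*w:=\im r'\subset V(w)\otimes W.
\end{equation}
A subquotient of $K=V(w_1)\otimes\dots\otimes V(w_N)$ is called \emph{composite},
with constituents $w_1,\dots,w_N$. Fusion takes composite representations to
composite ones. For two such products $K,K'$, let
$\Rc^{KK'}:K\otimes K'\to K'\otimes K$ be the product of the factors
$\Rc(w_i,w'_j)$ which moves $K$ through $K'$.

\begin{theorem}\label{thm:fusion}
\textup{(a)} Let $W,W'$ be composite, and let $\Rc$ be holomorphic and invertible
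at all pairs $(w_i,w'_j)$ and $(w'_j,w_i)$ of their constituents. Then $\Rc^{KK'}$
induces a map $\Rc^{WW'}:W\otimes W'\to W'\otimes W$. These maps satisfy the
Yang--Baxter equation and $\Rc^{W'W}\Rc^{WW'}\sim1$.

\textup{(b)} Let $W$ be any irreducible representation and let $w$ be regular.
Then $w*W$ is the unique irreducible subrepresentation of $W\otimes V(w)$, and
$W*w$ is the unique irreducible subrepresentation of $V(w)\otimes W$.
\end{theorem}

Nothing is assumed about singularities among the constituents of one composite.
For two particles, $w_1*V(w_2)\cong(V\otimes V)/\ker r$. In \cite{BLN} the singular
R-matrix is written as $\mathcal{EHF}$ with $\mathcal{FE}=1$ and $\mathcal H$
invertible. Then $\mathcal F$ is the quotient map and $\mathcal E$ is a section of
it, so the induced map is their $\mathcal FR_{13}R_{23}\mathcal E$.

\subsection{Relations}

\paragraph{Yang--Baxter equation and involution.}
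The map $\Rc^{KK'}$ is a product of the maps $\Lc^{K'}(w_i)$. It therefore sends
$K\otimes S'$ onto $S'\otimes K$ for every subrepresentation $S'\subset K'$. Its
inverse is proportional to $\Rc^{K'K}$, so it also sends $S\otimes K'$ onto
$K'\otimes S$ for every subrepresentation $S\subset K$. Hence it descends to
subquotients. Both relations hold for the full products by \eqref{eq:ybe}, and they
descend as well. This proves (a).

\paragraph{Irreducibility.}
Let $S\subset W\otimes V(w)$ be a non-zero subrepresentation, and let $W_1$ be the
smallest subspace with $S\subset W_1\otimes V$. Denote the auxiliary space by
$V_0$. The operator $L^W=R(z,w)^{-1}L^{W\otimes V(w)}$ maps $V_0\otimes S$ into
$V_0\otimes W_1\otimes V$. Contracting the last factor with covectors shows that
$W_1$ is a subrepresentation. Thus $W_1=W$.

By regularity, the leading coefficient of
$\Lc^{W\otimes V(w)}=(1\otimes\Rc(z,w))(\Lc\otimes1)$ at $z=w$ is $r\otimes1$. It
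maps $V\otimes S$ into $S\otimes V$. Contracting the last factor gives
$r(V\otimes W_1)\subset S$. So every non-zero subrepresentation contains $\im r$.

For $S\subset V(w)\otimes W$, take $W_1$ minimal with $S\subset V\otimes W_1$. The
identity $(L^W)^{-1}=R(z,w)(L^{V(w)\otimes W})^{-1}$ gives $W_1=W$ as before. The
leading coefficient of $(\Lc^{V(w)\otimes W})^{-1}$ is $1\otimes r'$, so
$\im r'\subset S$. This proves (b).

\section{Further properties}\label{sec:further}

From now on $\SpF$ is open, dense and consists of regular points. We also assume a
base point $\infty\in\Sp$ such that, for $w\in\SpF$, the matrix $R$ is holomorphic,
diagonal and invertible at $(\infty,w)$. A representation is \emph{normalized} if
$L(\infty)$ is finite and invertible and $L_{ij}(\infty)=0$ for $i\neq j$. Products
of fundamental representations are normalized.

\subsection{Gradings}

A \emph{grading} assigns real degrees $h_i$ to the vectors $\ket i$ such that $\Rc$
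conserves the total degree. It is \emph{strict} if the $h_i$ are distinct. An entry
$L_{ij}$ is \emph{raising}, \emph{neutral} or \emph{lowering} when $h_j-h_i$ is
positive, zero or negative. A representation is graded if it is a graded space on
which $L_{ij}$ has degree $h_j-h_i$. We write $W^{\rm top}$ for the component of
largest degree and $\pi$ for the projection onto it.

In each sector of $V\otimes V$ of fixed degree, group the vectors $\ket{ik}$ into
blocks by decreasing $h_i$. At $z_1=\infty$ the matrix $\Rc$ is block antidiagonal.
For generic arguments it therefore has a unique Gauss factorization
\begin{equation}\label{eq:gauss}
\Rc=\mathcal N J\mathcal N',
\end{equation}
with $J$ block antidiagonal and $\mathcal N,\mathcal N'$ block lower unitriangular.
For a strict grading we write $J\ket{ki}=J_{ki}\ket{ik}$.

\begin{lemma}\label{lem:top}
Let $D$ be the neutral part of $L$, restricted to $W^{\rm top}$. Then
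$JD_1(z_1)D_2(z_2)=D_1(z_2)D_2(z_1)J$.
\end{lemma}

\begin{proof}
The matrix $X=\pi L_1(z_1)L_2(z_2)|_{W^{\rm top}}$ conserves the degree of
$V\otimes V$. Raising entries kill $W^{\rm top}$, so $X$ is block lower triangular
with diagonal part $D_1(z_1)D_2(z_2)$. Let $X'$ be $X$ with $z_1,z_2$ exchanged. By
\eqref{eq:rll},
\begin{equation}\label{eq:X}
\Rc X=X'\Rc,
\end{equation}
that is, $J(\mathcal N'X\mathcal N'^{-1})J^{-1}=\mathcal N^{-1}X'\mathcal N$. The
left side is block upper triangular and the right side is block lower triangular.
Compare the diagonal parts.
\end{proof}

\subsection{Highest weights}

The next lemma replaces a Poincar\'e--Birkhoff--Witt theorem. It is an analogue of
the fact that intertwiners of highest weight modules are fixed by their
expectation values \cite{ES}.

\begin{lemma}\label{lem:order}
Let $\Phi:K\otimes W\to W'\otimes K'$ be an intertwiner with $K,K'$ normalized, and
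let $\Phi_{ab}:W\to W'$ be its components. Let $W_0\subset W$ be killed by the
raising entries and preserved by the neutral ones. Let $\theta$ be a linear map on
$W'$ which vanishes on the images of the lowering entries. Then each map
\begin{equation}
\theta\,\Phi_{ab}\,L_{i_1j_1}(z_1)\cdots L_{i_pj_p}(z_p)\big|_{W_0}
\end{equation}
is a linear combination of maps of the same form with only neutral entries. The
coefficients are meromorphic in the $z_k$ and depend only on $K$ and $K'$.
\end{lemma}

\begin{proof}
Let $p=1$, and consider the matrices $Y=\theta\Phi L^W(z)|_{W_0}$ and
$Y'=\theta L^{W'}(z)\Phi|_{W_0}$ in the auxiliary space. Then $Y=Y^0+Y^-$ has only
neutral and lowering entries, while $Y'$ has no lowering entries. The intertwining
property reads $Y'=(L^{K'})^{-1}YL^K$. Hence
\begin{equation}
\bigl[(L^{K'})^{-1}Y^-L^K\bigr]^-=-\bigl[(L^{K'})^{-1}Y^0L^K\bigr]^-,
\end{equation}
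where $[\,\cdot\,]^-$ is the lowering part. At $z=\infty$ the linear map acting on
$Y^-$ is $Y_{ij}\mapsto(L^{K'}_{ii})^{-1}Y_{ij}L^K_{jj}$. It is invertible there,
hence for generic $z$. This expresses $Y^-$ through $Y^0$.

For $p>1$, the maps $\Phi_{ab}L_{i_1j_1}(z_1)\cdots L_{i_{p-1}j_{p-1}}(z_{p-1})$ are
the components of an intertwiner of the same type. Its $K$ and $K'$ are multiplied
on the right by $V(z_1)\otimes\dots\otimes V(z_{p-1})$. The case $p=1$ makes the last
entry neutral. That entry preserves $W_0$, and we conclude by induction.
\end{proof}

\begin{lemma}\label{lem:hw}
Let $W$ be irreducible and graded.

\textup{(a)} $W^{\rm top}$ is irreducible under the neutral entries.

\textup{(b)} For a strict grading, $W^{\rm top}=\CC\xi$ with
$L_{ii}(z)\xi=\lambda_i(z)\xi$. Products of lowering entries applied to $\xi$ span
$W$. The highest weight $(\lambda_1,\dots,\lambda_n)$ determines $W$.
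\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:order} with $K,K'$ trivial and $\Phi=1$. By Burnside's theorem
the entries of $L$ generate $\End W$. Taking $\theta=\pi$ and $W_0=W^{\rm top}$ shows
that the neutral entries generate $\End W^{\rm top}$. This is (a). For a strict
grading they commute by Lemma~\ref{lem:top}, so $W^{\rm top}$ is a line.

A covector which kills $\xi$ and the images of all lowering entries vanishes, by
Lemma~\ref{lem:order}. The spanning statement follows by induction on the degree.
Finally, the \emph{expectation values}
$\pi L_{i_1j_1}(z_1)\cdots L_{i_pj_p}(z_p)\xi$ are universal expressions in the
$\lambda_i$. This holds in every graded representation with a one-dimensional top.
They determine an irreducible $W$, because a vector is zero precisely if $\pi$ kills
all its images under products of entries.
\end{proof}

\subsection{Fusion rule}

\begin{lemma}\label{lem:rule}
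Let $h_1>\dots>h_n$, let $W$ be irreducible and graded, and let $w\in\SpF$. Let $i$
be the smallest index for which $\ord_w\lambda_i$ is minimal. Then
$\ord_wL=\ord_w\lambda_i$, and $S=w*W$ has top degree $\deg\xi+h_i$ and highest
weight
\begin{equation}
\lambda^S_k(z)=J_{ki}(z,w)\,\lambda_k(z).
\end{equation}
\end{lemma}

\begin{proof}
The map $r$ preserves degrees, so $S$ is graded. It is irreducible by
Theorem~\ref{thm:fusion}. Apply Lemma~\ref{lem:order} to $r:V(w)\otimes W\to S$, with
$\theta$ the projection onto $S^{\rm top}$. If $\theta r$ vanished on $V\otimes\xi$,
it would vanish identically. So $\eta=r(\ket{i}\otimes\xi)$ spans $S^{\rm top}$ for
some index $i$, and $r(\ket j\otimes\xi)=0$ for $j<i$ by degree.

Next apply Lemma~\ref{lem:order} to the inclusion $S\to W\otimes V(w)$. If
$(\pi\otimes1)\eta$ vanished, then $S\subset\ker\pi\otimes V$. This contradicts
$W_1=W$ in the proof of Theorem~\ref{thm:fusion}. Thus $r(\ket i\otimes\xi)$ has a
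non-zero component along $\xi\otimes\ket i$. In other words
$\ord_w\lambda_i=\ord_wL$, while $\ord_w\lambda_j>\ord_wL$ for $j<i$. So $i$ is the
stated index.

Identify $W^{\rm top}$ with $\CC$ and scale $\eta$ so that
$(\pi\otimes1)\eta=\ket i$. Apply $\Lc^{W\otimes V(w)}(z)$ to $\ket k\otimes\eta$ and
project with $\pi$. Since $\pi L_{lk}=0$ for $l<k$ and $L^S_{jk}\eta=0$ for $j>k$,
\begin{equation}
\Rc(z,w)\bigl(\lambda_k\ket{ki}+\dots\bigr)=\lambda^S_k\ket{ik}+\dots,
\end{equation}
where the dots stand for later vectors of the same sector. Insert \eqref{eq:gauss},
multiply by $\mathcal N^{-1}$ and compare the coefficients of $\ket{ik}$.
\end{proof}

\section{The Heisenberg XXX spin chain}\label{sec:xxx}

For $n=2$ and $u_{12}=u_1-u_2$, consider
\begin{equation}\label{eq:xxx}
\Rc_\hbar=\frac{\hbar+u_{12}\perm}{\hbar+u_{12}},\qquad
J_{11}=J_{22}=1,\quad J_{21}=\frac{u_{12}}{u_{12}+\hbar},\quad
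J_{12}=\frac{u_{12}-\hbar}{u_{12}}.
\end{equation}

\paragraph{Drinfeld polynomial.}
We shall use the theorem of Tarasov and Drinfeld \cite{Tar,Dri}, see
\cite[Theorem 3.3.3]{Mol}, in the following form. Let $L(u)=1+O(1/u)$ be a power
series solving \eqref{eq:rll} for $\Rc_\hbar$ on a finite-dimensional space. If
$\xi\neq0$ satisfies $L_{21}\xi=0$ and $L_{ii}\xi=\lambda_i\xi$, then there is a
unique monic polynomial $P$ with
\begin{equation}\label{eq:tarasov}
\frac{\lambda_2(u)}{\lambda_1(u)}=\frac{P(u-\hh)}{P(u+\hh)}.
\end{equation}

\paragraph{Singlet and triplet.}
By Lemma~\ref{lem:rule}, fusion at $w$ removes the root $w+\hh$ from $P$ if
\eqref{eq:tarasov} has a pole at $w$. Otherwise it adds the root $w-\hh$. The
representation $V(w_2)$ has the single root $w_2-\hh$. So $w=w_2-\hbar$ gives the
singlet, and $w=w_2+\hbar$ gives the two adjacent roots of the triplet.

\section{The Hubbard model}\label{sec:hub}

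We now apply these tools to the Hubbard model. After stating the results, we derive
the form of the highest weights and the fusion rule. The singlet state and an odd
reflection then lead to the classification, from which completeness follows.

\subsection{The R-matrix and its representations}

\paragraph{Spectral curve.}
The points $z=(x^+,x^-,U)$ satisfy
\begin{equation}
u=x^++\frac1{x^+}-\frac\hbar2=x^-+\frac1{x^-}+\frac\hbar2,\qquad U^2=\frac{x^+}{x^-}.
\end{equation}
With $x^\pm=tU^{\pm1}$ this is the curve $(t-1/t)(U-1/U)=\hbar$ in
$\mathbb P^1\times\mathbb P^1$. It is smooth for $\hbar\neq0,\pm4$, which we assume.
Let $\SpF$ be the set of points with finite $u$, and let $\infty$ be the point
$t=\infty$, $U=1$. The crossed point is $\bar z=(1/x^+,1/x^-,1/U)$.

\paragraph{R-matrix.}
Order the basis as $(\ket1,\ket2,\ket3,\ket4)=(\phi^1,\psi^1,\psi^2,\phi^2)$, and put
$\BB=\ket{14}-\ket{41}$ and $\FF=\ket{23}-\ket{32}$. The R-matrix of
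\cite{B05,B06}, with the normalization of \cite{BLN} and $\gamma=1$, is
\begin{align}
\Rc\,\phi^a\phi^b&=\phi^a\phi^b-\varepsilon^{ab}\bigl(\cf b\BB-\cf c\FF\bigr),&
\Rc\,\phi^a\psi^\beta&=\cf g\,\psi^\beta\phi^a+\cf h\,\phi^a\psi^\beta,\nonumber\\
\Rc\,\psi^\alpha\psi^\beta&=\cf d\,\psi^\alpha\psi^\beta
-\varepsilon^{\alpha\beta}\bigl(\cf e\FF-\cf f\BB\bigr),&
\Rc\,\psi^\alpha\phi^b&=\cf k\,\psi^\alpha\phi^b+\cf l\,\phi^b\psi^\alpha,
\end{align}
where $\varepsilon^{12}=1$ and
\begin{align}
\cf b&=\frac\kappa\Delta\Bigl(1-\frac1{x_1^+x_2^-}\Bigr),&
\cf c&=\frac{U_2\kappa}{x_1^+x_2^+\Delta},&
\cf d&=\frac{U_2}{U_1}\frac{x_1^+-x_2^-}\Delta,\nonumber\\
\cf e&=-\frac{U_2\kappa}{U_1\Delta}\Bigl(1-\frac1{x_1^-x_2^+}\Bigr),&
\cf f&=-\frac{\kappa(x_1^+-x_1^-)(x_2^+-x_2^-)}{U_1x_1^-x_2^-\Delta},&
\cf g&=\frac{x_2^+-x_1^+}{U_1\Delta},\nonumber\\
\cf h&=\frac{U_2}{U_1}\frac{x_2^+-x_2^-}\Delta,&
\cf k&=\frac{x_1^+-x_1^-}\Delta,&
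\cf l&=U_2\frac{x_2^--x_1^-}\Delta,
\end{align}
\begin{equation}
\Delta=x_2^+-x_1^-,\qquad
\kappa=\frac{x_2^+-x_1^+}{1-1/(x_1^-x_2^-)}=\frac{x_2^--x_1^-}{1-1/(x_1^+x_2^+)}.
\end{equation}
It satisfies \eqref{eq:ybe}. For $w_1,w_2\in\SpF$ it is holomorphic and invertible
unless $u_{12}\in\{0,\pm\hbar\}$. At $z_1=z_2\in\SpF$ at least one denominator of
$\kappa$ is non-zero, so $\kappa=0$ and every point of $\SpF$ is regular. In
particular $V(w)$ is irreducible, since $L(w)=\perm$. The matrix $R(\infty,w)$ is
diagonal, with entries $1$, $U_w$ and $-U_w$.

\paragraph{Results.}
In this section all representations are required to satisfy
\begin{equation}\label{eq:norm}
L(\infty)=\diag(1,\mathbb U,\mathbb U,1),\qquad\mathbb U\in\mathrm{GL}(W).
\end{equation}
This is the leading term in the RTT algebra of \cite{BL}, with the fermion parity
absorbed into the braiding element $\mathbb U$. It holds for $V(w)$ and passes to
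products and subquotients. Section~\ref{sec:formal} shows that nothing is gained by
allowing formal power series in place of meromorphic functions.

For $A(y)=\prod_j(y-\alpha_j)$ put $\hat A(v)=\prod_j(v-\alpha_j-1/\alpha_j)$. Consider
a rational function $\Psi=\Psi_\infty B/A$ with $\Psi(0)\Psi(\infty)=1$, where $A,B$
are coprime monic polynomials of equal degree $m$. Let $P$ be a monic polynomial.
We call $(\Psi,P)$ \emph{admissible} if there is a monic polynomial $Q$ with
\begin{equation}\label{eq:adm}
(\hat APQ)(u+\hh)=(\hat BPQ)(u-\hh)=:\Omega(u).
\end{equation}

\begin{theorem}\label{thm:class}
The finite-dimensional irreducible representations, up to $\simeq$, are in bijection
with the admissible pairs. The highest weight belonging to $(\Psi,P)$ is given by
\begin{equation}\label{eq:hw}
\frac{\lambda_2}{\lambda_1}=\Psi(x^-),\qquad
\frac{\lambda_3}{\lambda_2}=\frac{P(u-\hh)}{P(u+\hh)},\qquad
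\frac{\lambda_4}{\lambda_3}=\Psi(1/x^+).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:complete}
Up to $\simeq$, the representations obtained from the trivial one by finitely many
steps $W\mapsto w*W$ and $W\mapsto W*w$ are exactly the finite-dimensional irreducible
representations.
\end{theorem}

In particular every irreducible representation is composite up to a scalar
function, so Theorem~\ref{thm:fusion}(a) provides their R-matrices. The fundamental
representation $V(w)$ has $P=Q=1$, $\Omega=u-u_w$ and
\begin{equation}
\Psi_w(y)=U_w\frac{y-x_w^-}{y-x_w^+},\qquad\Psi_{\bar w}(y)=\Psi_w(1/y).
\end{equation}
With $v=y+1/y$ we have $A(y)A(1/y)=A(0)\hat A(v)$, and also
$\Psi_\infty^2=A(0)/B(0)$. Hence $(\Psi,P)$ is admissible precisely if there is a
monic polynomial $\Omega$ with
\begin{equation}\label{eq:adm2}
\Psi(y)\Psi(1/y)=\frac{\Omega(v+\hh)}{\Omega(v-\hh)},\qquad
\hat A(v)P(v)\ \text{divides}\ \Omega(v-\hh).
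\end{equation}
The first equation determines $\Omega$, and it is multiplicative in $\Psi$.

\subsection{Highest weights}

\paragraph{Gradings.}
We first show that every irreducible $W$ is graded. Let $k_i$ be the coefficient of
$1/u$ in $L_{ii}(\infty)^{-1}L_{ii}(z)$. By \eqref{eq:norm} it acts additively on
tensor products. On $V(w)$,
\begin{equation}
\begin{aligned}
L_{11}&=\diag(1,\cf g,\cf g,\cf b),&L_{22}&=\diag(\cf l,\cf d,\cf e,\cf l),\\
L_{44}&=\diag(\cf b,\cf g,\cf g,1),&L_{33}&=\diag(\cf l,\cf e,\cf d,\cf l),
\end{aligned}
\end{equation}
with $\cf b=1+\hbar/u+\dots$ and $\cf e/\cf d=1-\hbar/u+\dots$. So $H=(k_4-k_1)/\hbar$
and $\tilde H=(k_2-k_3)/\hbar$ act on $V(w)$ as $\diag(1,0,0,-1)$ and
$\diag(0,1,-1,0)$.

Since $\Lc(w)$ is an intertwiner, $L_{ij}(w)$ shifts the eigenvalues of $H,\tilde H$
by the weight of $\ket j$ minus that of $\ket i$. In particular $H$ and $\tilde H$
commute with the $L_{ii}$, hence with each other. Their joint eigenvectors span a
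subrepresentation, which must be $W$. Thus $W$ is graded by
$\operatorname{Re}(pH+q\tilde H)$, with $h=(p,q,-q,-p)$, for all real $p,q$.

Let $\xi,\lambda_i$ be the top vector and highest weight for $(p,q)=(2,1)$. Let
$\tilde\xi,\tl_i$ be those for $(1,2)$, where the basis is ordered as $2,1,4,3$. By the
spanning statement of Lemma~\ref{lem:hw}, $\xi$ also lies in the top spaces for
$(1,0)$ and $(1,1)$. Likewise $\tilde\xi$ lies in those for $(0,1)$ and $(1,1)$.

\paragraph{The two spin sectors.}
For the grading $(1,0)$, the block of $J$ on the states $\psi\psi$ is a Schur
complement. It equals $\cf d$ on the triplet and $\cf d-2\cf e+2\cf{cf}/\cf b$ on the
singlet. For the grading $(0,1)$, the block on the states $\phi\phi$ equals $1$ on the
triplet and $1-2\cf b+2\cf{cf}/\cf e$ on the singlet. We use
\begin{gather}
u_2-u_1=\kappa\Bigl(1-\frac1{x_1^+x_2^+}\Bigr)\Bigl(1-\frac1{x_1^-x_2^-}\Bigr),\\
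(1-bc)(1-ad)-(b-a)(d-c)=(1-ac)(1-bd),
\end{gather}
the latter at $(a,b,c,d)=(1/x_1^+,1/x_1^-,1/x_2^+,1/x_2^-)$. This gives
\begin{equation}
\cf d-2\cf e+\frac{2\cf{cf}}{\cf b}=\cf d\,\frac{\hbar-u_{12}}{\hbar+u_{12}},\qquad
1-2\cf b+\frac{2\cf{cf}}{\cf e}=\frac{\hbar+u_{12}}{\hbar-u_{12}}.
\end{equation}
The two blocks are therefore $\cf d\,\Rc_\hbar$ and $\Rc_{-\hbar}$. This is the XXX
R-matrix of the nested Bethe ansatz \cite{MR}.

By Lemma~\ref{lem:top}, the entries $L_{ij}$ with $i,j\in\{2,3\}$ solve the XXX relation
on the top space for $(1,0)$. Setting $z_2=\infty$ shows that they commute with
$\mathbb U$ there, so we may divide by $\mathbb U$. The entries with $i,j\in\{1,4\}$
solve the relation for $-\hbar$ on the top space for $(0,1)$. Now \eqref{eq:tarasov}
gives monic polynomials $P,Q$ with
\begin{equation}\label{eq:PQ}
\frac{\lambda_3}{\lambda_2}=\frac{P(u-\hh)}{P(u+\hh)},\qquad
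\frac{\tl_4}{\tl_1}=\frac{Q(u+\hh)}{Q(u-\hh)}.
\end{equation}

\paragraph{The function $\Psi$.}
Write $\langle\cdots\rangle$ for expectation values in $\xi$. The entries $(12,12)$ and
$(34,34)$ of \eqref{eq:X} read
\begin{align}
\cf l\,\langle L_{21}(z_1)L_{12}(z_2)\rangle
&=\cf h\bigl(\lambda_2(z_1)\lambda_1(z_2)-\lambda_1(z_1)\lambda_2(z_2)\bigr),
\label{eq:hank1}\\
\cf g\,\langle L_{43}(z_1)L_{34}(z_2)\rangle
&=\cf k\bigl(\lambda_4(z_1)\lambda_3(z_2)-\lambda_3(z_1)\lambda_4(z_2)\bigr).
\label{eq:hank2}
\end{align}
The poles of $X$ lie at fixed values of $z_1$ or $z_2$. At generic points of the curve
$x_1^-=x_2^-$ we have $\cf l=0\neq\cf h$. So $\lambda_2/\lambda_1=\Psi(x^-)$ for a rational
function $\Psi$. On the curve $x_1^+x_2^-=1$ we have $\cf b=0\neq\cf f$, and the entry
$(14,32)$ of \eqref{eq:X} becomes
$\lambda_3(z_1)\lambda_2(z_2)=\lambda_1(z_2)\lambda_4(z_1)$. So
$\lambda_4/\lambda_3=\Psi(1/x^+)$. This proves \eqref{eq:hw}, and \eqref{eq:norm} gives
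$\Psi(0)\Psi(\infty)=1$. By Lemma~\ref{lem:hw}, the pair $(\Psi,P)$ determines $W$ up
to $\simeq$.

For the other ordering, use the entry $(21,21)$ on $x_1^+=x_2^+$, where
$\cf g=0\neq\cf k$. Then use the entry $(23,41)$ on $x_1^-x_2^+=1$, where
$\cf e=0\neq\cf c$. The result is
\begin{equation}\label{eq:hwt}
\tl_1/\tl_2=\tilde\Psi(x^+),\qquad\tl_3/\tl_4=\tilde\Psi(1/x^-)
\end{equation}
for a rational function $\tilde\Psi$.

\subsection{Bound states}

For the grading $(2,1)$, the identity $\cf{hk}-\cf{gl}=\cf d$ and \eqref{eq:xxx} give
\begin{gather}
J_{11}=J_{44}=1,\qquad J_{22}=J_{33}=\cf d,\qquad
J_{32}=\frac{\cf d\,u_{12}}{u_{12}+\hbar},\qquad
J_{23}=\frac{\cf d\,(u_{12}-\hbar)}{u_{12}},\nonumber\\
J_{21}=J_{31}=\cf l,\quad J_{12}=J_{13}=-\cf d/\cf l,\quad
J_{42}=J_{43}=\cf g,\quad J_{24}=J_{34}=-\cf d/\cf g.
\end{gather}
At $(z_1,z_2)=(z,w)$ we have $\cf l=\Psi_w(x^-)$ and $\cf d/\cf g=-\Psi_w(x^+)$.
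Lemma~\ref{lem:rule} now yields the fusion rule. Let $i$ be the first index at which
$\ord_w\lambda_i$ is minimal. Then $w*W$ has the following data:
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
i&1&2&3&4\\\hline
\Psi&\Psi\Psi_w&-\Psi\Psi_w&-\Psi/\Psi_{\bar w}&\Psi/\Psi_{\bar w}\\
P&P&P\cdot(v-u_w+\hh)&P/(v-u_w-\hh)&P
\end{array}
\end{equation}
By \eqref{eq:hw}, a sufficient condition for $i=1$ is
\begin{equation}\label{eq:free}
\Psi\ \text{is finite at}\ x_w^-\ \text{and at}\ 1/x_w^+,\qquad P(u_w+\hh)\neq0.
\end{equation}

Take $v_k=v_0+k\hbar$ and any $y_k$ with $y_k+1/y_k=v_k$. We write $[y_k,y_{k+1}]$ for a
point with $x^-=y_k$ and $x^+=y_{k+1}$. For every $\ell\geq1$ there is an irreducible
representation with
\begin{equation}\label{eq:string}
\Psi\propto\frac{y-y_0}{y-y_\ell},\qquad P=\prod_{0<k<\ell}(v-v_k).
\end{equation}
For $\ell=1$ it is fundamental. Given the one for $\ell$, fuse at $[y_\ell,y_{\ell+1}]$.
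There $\lambda_2/\lambda_1$ has a pole, and the other two ratios in \eqref{eq:hw} are
finite and non-zero. So $i=2$, and we obtain \eqref{eq:string} for $\ell+1$.

For $\ell=2$ this is the antisymmetric bound state of \cite{BLN}. The symmetric one is
$[y_0,y_1]*V([y_1,y_2])$, with $i=1$.

\subsection{Singlet state}

At $x_2^\pm=1/x_1^\pm$, where $U_1U_2=\pm1$, the function $\kappa$ has a pole. The leading
coefficient of $\Rc$ has rank one, with image spanned by
\begin{equation}
s=(U_1-U_1^{-1})\BB-U_1U_2\FF.
\end{equation}
This vector has weight zero, so $i=4$. By \eqref{eq:table} the fused representation
$\CC s$ has the data $(U_1U_2,1)$.

The case $U_1U_2=+1$ is the nilpotent one, to which the procedure of \cite{BLN} does not
apply. Here $\CC s=w*V(\bar w)\subset V(\bar w)\otimes V(w)$ carries a scalar $L$, in
agreement with \cite{B05}. From now on $s$ denotes this singlet. As a $4\times4$ matrix it
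is invertible for all $w\in\SpF$. Let $W$ be irreducible.

\paragraph{Reversing fusion.}
We claim that
\begin{equation}\label{eq:reverse}
(w*W)*\bar w\simeq W.
\end{equation}
Indeed, the map $1\otimes r:\CC s\otimes W\to V(\bar w)\otimes(w*W)$ is an intertwiner. It
is non-zero because $s$ is invertible. Now apply Theorem~\ref{thm:fusion}(b). Compare
\cite{KKKO} for quantum affine algebras.

\paragraph{Central element.}
The leading order of \eqref{eq:rll} at $z_2=\bar z_1$ gives
\begin{equation}\label{eq:cross}
L_1(\bar z)L_2(z)\,s=C(z)\,s,\qquad\text{that is,}\qquad
L(\bar z)\,s\,L(z)^{\mathsf t}=C(z)\,s,
\end{equation}
where $\mathsf t$ transposes the auxiliary space; compare \cite{BL}. The operator $C(z)$ is
an intertwiner $\CC s\otimes W\to W\otimes\CC s$, so it is a scalar by Schur's lemma. The
component $(1,4)$ applied to $\xi$ and the component $(2,3)$ applied to $\tilde\xi$ give
\begin{equation}\label{eq:C}
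C(z)=\lambda_1(\bar z)\lambda_4(z)=\tl_2(\bar z)\tl_3(z).
\end{equation}

\paragraph{Singular points.}
By \eqref{eq:cross} and \eqref{eq:C}, the exponents in \eqref{eq:lead} satisfy
\begin{equation}
a+b=(\ord_wL-\ord_w\lambda_1)+(\ord_{\bar w}L-\ord_{\bar w}\lambda_4).
\end{equation}
Both brackets are non-positive. Theorem~\ref{thm:fusion}(b) and Lemma~\ref{lem:rule}
therefore locate all singular points: $W\otimes V(w)$ is irreducible if and only if all
$\lambda_i/\lambda_1$ are finite at $w$ and all $\lambda_i/\lambda_4$ are finite at $\bar w$.

\subsection{Classification}

\paragraph{Odd reflection.}
The two highest weights of an irreducible $W$ are related by
\begin{equation}\label{eq:odd}
\tl_1=\lambda_1\,\frac{A(x^+)}{U^mA(x^-)},\qquad
\tl_2=\lambda_1\,\frac{\Psi_\infty B(x^+)}{(-U)^mA(x^-)}.
\end{equation}
This is an analogue of the odd reflections of super Yangians \cite{Mol21,Lu} and of the
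dualization of the Bethe equations \cite{B06}. We prove it in three steps.

First, let $W_0$ be the top space for the grading $(1,1)$. It contains $\xi$ and $\tilde\xi$.
By Lemma~\ref{lem:hw} it is irreducible under the two blocks $T=(L_{ij})_{i,j\leq2}$ and
$T'=(L_{ij})_{i,j\geq3}$. On $W_0$, equation \eqref{eq:cross} gives
$T(\bar z)s'T'(z)^{\mathsf t}=C(z)s'$, where $s'$ is an invertible block of $s$. So the entries
of $T'$ lie in the algebra generated by those of $T$, and $W_0$ is irreducible under $T$
alone. The block $T$ solves \eqref{eq:rll} for the restriction of $\Rc$ to the span of
$\ket1,\ket2$. Section~\ref{sec:further} applies to this restricted R-matrix.

Second, we build a model with the same highest weight. For arbitrary $\alpha,\beta\in\CC$,
the matrices
\begin{equation}
\begin{aligned}
T_{11}&=\diag\bigl(x^--\alpha,\ (x^+-\alpha)/U\bigr),&T_{12}&=(x^--x^+)E_{21},\\
T_{22}&=\diag\bigl(x^--\beta,\ (\beta-x^+)/U\bigr),&T_{21}&=\bigl((\beta-\alpha)/U\bigr)E_{12}
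\end{aligned}
\end{equation}
solve the restricted relation, as substitution shows. This is the $\mathfrak{su}(1|1)$
S-matrix of \cite{B11}. Let $\alpha_j,\beta_j$ be the roots of $A,B$, ordered so that
$\operatorname{Re}((\alpha_j+1/\alpha_j)/\hbar)$ is non-increasing in $j$. The model is
$\diag(1,\Psi_\infty)\,T^{(m)}\cdots T^{(1)}$ on $(\CC^2)^{\otimes m}$, where $T^{(j)}$ has
parameters $\alpha_j,\beta_j$.

Let $\chi_k$ be the state with the first $k$ sites in $\ket1$ and the others in $\ket2$. The
diagonal entries have the eigenvalues
\begin{equation}\label{eq:model}
\bigl(A(x^-),\ \Psi_\infty B(x^-)\bigr)\ \text{on}\ \chi_m,\qquad
\bigl(U^{-m}A(x^+),\ \Psi_\infty(-U)^{-m}B(x^+)\bigr)\ \text{on}\ \chi_0.
\end{equation}
At the following special points only one term of the matrix product survives:
\begin{align}
x^-=\alpha_k:&\quad T_{12}\chi_k=(x^--x^+)\prod_{j<k}(\alpha_k-\beta_j)
\prod_{j>k}\frac{x^+-\alpha_j}U\;\chi_{k-1},\nonumber\\
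x^+=\alpha_k:&\quad T_{21}\chi_{k-1}=\Psi_\infty\prod_{j<k}(x^--\alpha_j)
\prod_{j\geq k}\frac{\beta_j-\alpha_k}U\;\chi_k.
\end{align}
The coefficients are non-zero, by coprimality and by the ordering of the $\alpha_j$. So the
expectation value in $\chi_m$ of $m$ entries $T_{21}$ times $m$ entries $T_{12}$ is not
identically zero.

Third, rescale $L$ so that $\lambda_1=A(x^-)$. Then $W_0$ and the model have the same
expectation values, by Lemma~\ref{lem:order}. Hence
$\xi'=L_{12}(z_1)\cdots L_{12}(z_m)\xi$ is non-zero for generic points. Since $W_0$ is
irreducible, a vector in it vanishes when all its expectation values do. Consequently any
$m+1$ entries $L_{12}$ kill $\xi$, and $\xi'$ has the eigenvalues of $\chi_0$ in
\eqref{eq:model}. Thus $\xi'$ has the largest eigenvalue of $\tilde H$ in $W_0$, and it is a
multiple of $\tilde\xi$. This proves \eqref{eq:odd}.

\paragraph{Necessity.}
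Equations \eqref{eq:hwt} and \eqref{eq:odd} give $\tilde\Psi=(-1)^m/\Psi$. Inserting
\eqref{eq:hw}, \eqref{eq:hwt} and \eqref{eq:odd} into \eqref{eq:C}, we find
\begin{equation}
\frac{\tl_4}{\tl_1}\,\frac{\lambda_2}{\lambda_3}
=\Psi_\infty^2\,\frac{B(x^-)B(1/x^-)}{A(x^+)A(1/x^+)}
=\frac{\hat B(u-\hh)}{\hat A(u+\hh)}.
\end{equation}
By \eqref{eq:PQ} the left side is $(PQ)(u+\hh)/(PQ)(u-\hh)$. This is \eqref{eq:adm}.

\paragraph{Existence.}
We use induction on $\deg\Omega$. If $m=0$, then \eqref{eq:adm} forces $P=Q=1$ and
$\Psi=\pm1$. These are the two singlets.

Otherwise let $y_0$ be a root of $B$ and put $v_k=y_0+1/y_0+k\hbar$. Let $\ell\geq1$ be minimal
with $P(v_\ell)\neq0$. Then $v_{\ell-1}$ is a root of $\hat BP$, so $v_\ell$ is a root of $\hat AQ$
by \eqref{eq:adm}. Choose $y_\ell$ over $v_\ell$, and take it to be a root of $A$ if
$\hat A(v_\ell)=0$. Divide $(\Psi,P)$ by the pair \eqref{eq:string}. If $y_\ell$ is a root of $A$,
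keep $Q$; otherwise divide $Q$ by $v-v_\ell$. In both cases $\hat APQ$ is divided by
$\prod_{k=1}^{\ell}(v-v_k)$ and $\hat BPQ$ by $\prod_{k=0}^{\ell-1}(v-v_k)$. So the quotient is
admissible with smaller $\deg\Omega$, and it is realized by induction.

In a tensor product, the product of the top vectors spans the top space, and the highest
weights multiply. The composition factor containing this vector therefore realizes
$(\Psi,P)$. This completes the proof of Theorem~\ref{thm:class}.

\subsection{Completeness}

We now prove Theorem~\ref{thm:complete}. Every step preserves irreducibility, by
Theorem~\ref{thm:fusion}. For the converse we use induction on $\deg\Omega$. Both singlets
arise by fusion, so let $\deg\Omega>0$. Because of \eqref{eq:reverse}, it suffices to join $W$
to some $W^-$ with smaller $\deg\Omega$ by steps $w*{}$, taken in either direction.

Let $u_0$ be a root of $\Omega$ with minimal $\operatorname{Re}(u_0/\hbar)$, and put
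$v_k=u_0+(k-\frac12)\hbar$. The polynomial $(\hat APQ)(v)=\Omega(v-\hh)$ vanishes at $v_1$, but
not at $v_0$ or $v_{-1}$. Since $(\hat BPQ)(v_0)=\Omega(u_0)=0$, the polynomial $B$ has a root
$y_0$ over $v_0$. Choose any $y_{-1}$ over $v_{-1}$.

\paragraph{First case: $(\hat AP)(v_1)\neq0$.}
Here $Q(v_1)=0$. Take $w=[y_0,y_1]$ with any $y_1$ over $v_1$. The pair $(\Psi/\Psi_w,P)$ is
admissible, with the same $A$, with $Q/(v-v_1)$ and with $\Omega/(u-u_0)$. It belongs to some
$W^-$ by Theorem~\ref{thm:class}. Condition \eqref{eq:free} holds for $W^-$, so $W\simeq w*W^-$.

\paragraph{Second case: $(\hat AP)(v_1)=0$.}
Choose $y_1$ over $v_1$, and take it to be a root of $A$ if $P(v_1)\neq0$. Let $k\geq0$ be the
multiplicity of $1/y_0$ in $B$, and put
\begin{equation}
w=[1/y_0,1/y_1],\qquad w'=[y_{-1},1/y_0],\qquad w''=[y_{-1},y_0].
\end{equation}
The possibility $y_0=1/y_0$ is included; in that case $k\geq1$.

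Fuse $k$ times at $w'$. For $j<k$ the function $\Psi\Psi_{w'}^j$ is finite at $y_{-1}$ and at
$y_0$, and $P(v_0)\neq0$. So \eqref{eq:free} holds at each step. We arrive at
$(\Psi\Psi_{w'}^k,P)$, and this function is finite and non-zero at $1/y_0$.

Now fuse at $w$. There $\lambda_2/\lambda_1$ is finite and non-zero. If $P(v_1)=0$, then
$\lambda_3/\lambda_1$ has a pole. If not, $\lambda_4/\lambda_1$ has a pole, because $y_1$ is a root
of $A$. Hence $i=3$ or $i=4$, and the result $W^\sharp$ has
\begin{equation}
\Psi^\sharp=\pm\frac{\Psi\Psi_{w'}^k}{\Psi_{\bar w}},\qquad P^\sharp\ \text{dividing}\ P,\qquad
\Omega^\sharp=\Omega\,\frac{(u-u_0+\hbar)^k}{u-u_0}.
\end{equation}

Next consider
\begin{equation}
\Psi^-=\frac{\Psi^\sharp}{\Psi_{w''}^k}\propto
\Psi\,\Bigl(\frac{y-y_0}{y-1/y_0}\Bigr)^k\,\frac{y-y_1}{y-y_0},\qquad
\Omega^-=\frac\Omega{u-u_0}.
\end{equation}
This function has no poles over $v_0$ or $v_{-1}$. Its other poles are those of $\Psi^\sharp$.
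So $\hat A^-P^\sharp$ does not vanish at $v_0$, and it divides
$\Omega^\sharp(v-\hh)=(v-v_0)^k\,\Omega^-(v-\hh)$. By \eqref{eq:adm2} the pair $(\Psi^-,P^\sharp)$ is
admissible. Let $W^-$ be its representation.

Finally, fuse $W^-$ at $w''$, again $k$ times. For $j<k$ the function $\Psi^-\Psi_{w''}^j$ is
finite at $y_{-1}$. Its order at $1/y_0$ is $0$ if $y_0\neq1/y_0$, and $k-1-j\geq0$ otherwise. So
\eqref{eq:free} holds at each step, and we arrive at $W^\sharp$. This joins $W$ to $W^-$ and
proves Theorem~\ref{thm:complete}.

\paragraph{Example.}
The composition factor of $V(w)\otimes V(\bar w)$ through $\ket{11}$ has the data
$(\Psi_w\Psi_{\bar w},1)$. It belongs to the adjoint multiplet discussed in \cite{BLN}.
Two-particle fusion misses it, since both orders of the factors give the singlet. For generic
$w$ the second case applies with $k=1$ and with $W^-$ fundamental. So this representation is
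reached by fusing four particles.

\subsection{Formal power series}\label{sec:formal}

The RTT algebra of \cite{BL} is generated by the coefficients of a formal series in $1/u$. Let
$L$ be such a series, obeying \eqref{eq:rll} and \eqref{eq:norm} and acting irreducibly on a
finite-dimensional space. We show that $L/\lambda_1$ is meromorphic. Theorems~\ref{thm:class}
and~\ref{thm:complete} then hold for this algebra, with $\simeq$ allowing a scalar series.

Treat the $1/u_k$ as independent formal variables. The construction of the gradings and the
proofs of Lemmas~\ref{lem:top}--\ref{lem:hw} use only linear algebra over the field of
fractions, so they remain valid. So do \eqref{eq:PQ}, \eqref{eq:hank1} and \eqref{eq:hank2}. In
particular $\lambda_3/\lambda_2$ is rational.

Write $\lambda_2/\lambda_1=F(x^-)$ as a series in $1/x^-$. Since $\dim W$ is finite,
\eqref{eq:hank1} shows that $(F(x_1^-)-F(x_2^-))/(x_1^--x_2^-)$ is a finite sum of products of a
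series in $z_1$ and a series in $z_2$. The Hankel matrix of $F$ therefore has finite rank, and
$F$ is rational by Kronecker's criterion. In the same way \eqref{eq:hank2} shows that
$\lambda_4/\lambda_3$ is rational in $x^+$.

By Lemma~\ref{lem:order}, all expectation values of $L/\lambda_1$ are now rational functions on
powers of the curve. They are also power series, hence holomorphic at $(\infty,\dots,\infty)$.
Their Taylor coefficients in all variables but one are rational in the remaining variable. By
irreducibility these coefficients span all matrix elements of $L/\lambda_1$, which proves the
claim.

\begin{thebibliography}{99}\small
\bibitem{Kar} M.~Karowski, \emph{On the bound state problem in (1+1)-dimensional field theories}, Nucl. Phys. B153 (1979) 244.
\bibitem{KRS} P.~P.~Kulish, N.~Yu.~Reshetikhin and E.~K.~Sklyanin, \emph{Yang--Baxter equation and representation theory I}, Lett. Math. Phys. 5 (1981) 393.
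\bibitem{Tar} V.~O.~Tarasov, \emph{Irreducible monodromy matrices for the R-matrix of the XXZ model and local lattice quantum Hamiltonians}, Theor. Math. Phys. 63 (1985) 440.
\bibitem{Dri} V.~G.~Drinfeld, \emph{A new realization of Yangians and quantized affine algebras}, Sov. Math. Dokl. 36 (1988) 212.
\bibitem{Sha} B.~S.~Shastry, \emph{Decorated star-triangle relations and exact integrability of the one-dimensional Hubbard model}, J. Stat. Phys. 50 (1988) 57.
\bibitem{B05} N.~Beisert, \emph{The $su(2|2)$ dynamic S-matrix}, hep-th/0511082.
\bibitem{B06} N.~Beisert, \emph{The analytic Bethe ansatz for a chain with centrally extended $su(2|2)$ symmetry}, nlin/0610017.
\bibitem{MM07} M.~J.~Martins and C.~S.~Melo, \emph{The Bethe ansatz approach for factorizable centrally extended S-matrices}, hep-th/0703086.
\bibitem{AF} G.~Arutyunov and S.~Frolov, \emph{The S-matrix of string bound states}, arXiv:0803.4323.
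\bibitem{ADT1} G.~Arutyunov, M.~de Leeuw and A.~Torrielli, \emph{The bound state S-matrix for $AdS_5\times S^5$ superstring}, arXiv:0902.0183.
\bibitem{BLN} N.~Beisert, M.~de Leeuw and P.~Nag, \emph{Fusion for the one-dimensional Hubbard model}, arXiv:1503.04838.
\bibitem{NP} R.~I.~Nepomechie and R.~A.~Pimenta, \emph{Fusion for AdS/CFT boundary S-matrices}, arXiv:1509.02426.
\bibitem{LFHP} M.~de Leeuw, T.~Franzini, A.~Holguin and V.~Posch, \emph{Temperley--Lieb and fusion}, arXiv:2612.02611.
\bibitem{MM14} T.~Matsumoto and A.~Molev, \emph{Representations of centrally extended Lie superalgebra $\mathfrak{psl}(2|2)$}, arXiv:1405.3420.
\bibitem{Zha} R.~B.~Zhang, \emph{The $gl(M|N)$ super Yangian and its finite dimensional representations}, q-alg/9507029.
\bibitem{HL} B.~Huang and K.~Lu, \emph{Finite-dimensional irreducible representations of the super Yangians of types B and D}, arXiv:2612.03857.
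\bibitem{BL} N.~Beisert and M.~de Leeuw, \emph{The RTT-realization for the deformed $\mathfrak{gl}(2|2)$ Yangian}, arXiv:1401.7691.
\bibitem{ST} F.~Spill and A.~Torrielli, \emph{On Drinfeld's second realization of the AdS/CFT $\mathfrak{su}(2|2)$ Yangian}, arXiv:0803.3194.
\bibitem{Mat} T.~Matsumoto, \emph{Drinfeld realization of the centrally extended $\mathfrak{psl}(2|2)$ Yangian algebra with the manifest coproducts}, arXiv:2208.11889.
\bibitem{ADT2} G.~Arutyunov, M.~de Leeuw and A.~Torrielli, \emph{On Yangian and long representations of the centrally extended $\mathfrak{su}(2|2)$ superalgebra}, arXiv:0912.0209.
\bibitem{KKKO} S.-J.~Kang, M.~Kashiwara, M.~Kim and S.-j.~Oh, \emph{Simplicity of heads and socles of tensor products}, arXiv:1404.4125.
\bibitem{ES} P.~Etingof and O.~Schiffmann, \emph{Lectures on the dynamical Yang--Baxter equations}, math/9908064.
\bibitem{Mol} A.~Molev, \emph{Yangians and classical Lie algebras}, American Mathematical Society (2007).
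\bibitem{MR} M.~J.~Martins and P.~B.~Ramos, \emph{The quantum inverse scattering method for Hubbard-like models}, Nucl. Phys. B522 (1998) 413.
\bibitem{Mol21} A.~Molev, \emph{Odd reflections in the Yangian associated with $\mathfrak{gl}(m|n)$}, arXiv:2109.09462.
\bibitem{Lu} K.~Lu, \emph{A note on odd reflections of super Yangian and Bethe ansatz}, arXiv:2111.10655.
\bibitem{B11} N.~Beisert, \emph{An $su(1|1)$-invariant S-matrix with dynamic representations}, hep-th/0511013.
\end{thebibliography}

\end{document}
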